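\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\up}{{\uparrow}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\M}{\boldsymbol{M}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\KF}{\mathbf{K4}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\Fm}{\mathit{Fm}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\begin{document}

\title[Restricted Interpolation and Beth Definability]{Restricted Interpolation without\\ Projective Beth Definability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Restricted interpolation, projective Beth property, amalgamation, epimorphism, minimal logic, Johansson algebra, transitive modal logic.}

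\begin{abstract}
It is shown that the restricted interpolation property does not entail the projective Beth property, either among the extensions of Johansson's minimal logic or among the normal extensions of $\KF$. This answers a question of Maksimova, who proved the two properties equivalent for super-intuitionistic logics and for several related families. Over minimal logic, the counter-example is finitely axiomatized and has depth $3$, which is the least possible. Over $\KF$, a frame with six points suffices. Moreover, $2^{\aleph_0}$ extensions of $\KF$ have restricted interpolation but lack even the infinite Beth property, i.e., their varieties have non-surjective epimorphisms.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $\LL$ be a propositional logic with deducibility relation $\vdash$, and let $\bar p,\bar q,\bar r$ be disjoint finite lists of variables. We say that $\LL$ has the {\em restricted interpolation property\/} (IPR) provided that, whenever
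\begin{equation}\label{ipr}
\alpha(\bar p,\bar q),\ \beta(\bar p,\bar r)\,\vdash\,\gamma(\bar p),
\end{equation}
there is a formula $\alpha'(\bar p)$ such that $\alpha\vdash\alpha'$ and $\alpha',\beta\vdash\gamma$. It has the {\em projective Beth property\/} (PBP) provided that, whenever
\begin{equation}\label{implicit}
\alpha(\bar p,\bar q,x),\ \alpha(\bar p,\bar q\,',x')\,\vdash\,x\leftrightarrow x',
\end{equation}
where $\bar q\,',x'$ are fresh copies of $\bar q,x$, there is a formula $\beta(\bar p)$ such that
\begin{equation}\label{explicit}
\alpha(\bar p,\bar q,x)\,\vdash\,x\leftrightarrow\beta(\bar p).
\end{equation}
Thus, the PBP asks that implicit definitions can be made explicit, even if they use auxiliary variables $\bar q$. The case where $\bar q$ is empty is the {\em finite Beth property}. If we forbid auxiliary variables, but allow arbitrary sets of formulas and of defined and defining variables, we obtain the {\em infinite Beth property\/} of \cite{BH06}.

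We shall be concerned with the axiomatic extensions of Johansson's minimal logic $\J$ \cite{Joh37}, which include the super-intuitionistic logics, and with the normal extensions of the modal logic $\KF$. All of these have the finite Beth property, by an argument of Kreisel \cite{Kre60} in the first case and by a theorem of Maksimova \cite{Mak92} in the second. Each of them is algebraized by a variety $\mathsf{V}$, and the remaining properties have algebraic meanings. The infinite Beth property says that epimorphisms in $\mathsf{V}$ are surjective \cite[Thm.\,3.17]{BH06}. The PBP makes a stronger demand: if $\A$ is a subalgebra of $\B\in\mathsf{V}$ and $b\in B\smallsetminus A$, then two homomorphisms from $\B$ to some member of $\mathsf{V}$ agree on $A$ and differ at $b$. The IPR amounts to a restricted form of the amalgamation property. For these last two facts, see \cite{GM05,Mak03a,Mak03b}.

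The IPR was introduced by Maksimova, who showed that it follows from the PBP \cite{Mak03a,Mak03b}, and who raised the question of the converse. She proved the converse for super-intuitionistic logics \cite{Mak09}, for the extensions of Grzegorczyk's modal logic \cite{Mak10}, and for the `well-composed' extensions of $\J$, i.e., those containing $(\f\to x)\vee(x\to\f)$, where $\f$ is the falsity constant \cite{Mak13}. The analogous implication for unrestricted deductive interpolation is also true: together with the finite Beth property, it entails the PBP (see \cite{GM05}, or \cite[Sec.\,1]{BMR17} for the algebraic formulation). To our knowledge, the question has remained open for arbitrary extensions of $\J$ and of $\KF$.

We answer it negatively in both cases. A finitely axiomatized extension of $\J$, of depth $3$, has the IPR and lacks the PBP (Theorem~\ref{main J}), whereas no such logic has depth at most $2$ (Theorem~\ref{depth two}). The logic of a six-element transitive frame separates the two properties over $\KF$ (Theorem~\ref{main tabular}). In both examples, the root of a certain frame can be singled out with the aid of auxiliary variables, although a morphism identifies it with one of its successors. Such morphisms are the ones that restricted amalgamation disregards.

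Over $\KF$, more is true. There are $2^{\aleph_0}$ logics with the IPR that lack the infinite Beth property (Theorem~\ref{main ladder}). It was shown in \cite{BMR17} that the finite Beth property does not imply the infinite one. Our result shows that the implication still fails in the presence of restricted interpolation.

General accounts of the logics under discussion can be found in \cite{CZ97,GM05,Odi08}.

\section{Algebras and Frames}\label{frames section}

A {\em Johansson algebra\/} $\langle A;\to,\wedge,\vee,\top,\f\rangle$ is a Brouwerian algebra (i.e., a relatively pseudo-complemented lattice) with an arbitrary distinguished element $\f$. We abbreviate $x\to\f$ as $\neg x$. A {\em $\KF$-algebra\/} is a Boolean algebra with an operation $\lozenge$ that preserves finite joins and satisfies $\lozenge\lozenge x\leqslant\lozenge x$. As usual, $\square x=\neg\lozenge\neg x$.

From now on, a {\em logic\/} is an axiomatic extension of $\J$ or a normal extension of $\KF$. In the modal case, $\vdash$ is the global deducibility relation. If $\mathsf{V}$ is the variety of a logic, then $\Gamma\vdash\varphi$ iff every valuation in a member of $\mathsf{V}$ that sends all of $\Gamma$ to $\top$ also sends $\varphi$ to $\top$. The deduction theorem takes the form
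\[
\Gamma,\varphi\vdash\psi\quad\text{iff}\quad\Gamma\vdash\varphi\Rightarrow\psi,
\]
where $\varphi\Rightarrow\psi$ is $\varphi\to\psi$ over $\J$, and is $(\varphi\wedge\square\varphi)\to\psi$ over $\KF$. Congruences correspond to {\em deductive filters}, i.e., to lattice filters, which are required to be closed under $\square$ in the modal case. The deductive filter $\{\top\}$ is called {\em trivial}.

A {\em $\J$-frame\/} is a finite poset $X$ with a greatest element $\infty$, together with a non-empty up-set $Q_X$ (cf.\ \cite{Seg68}). The points of $Q_X$ are called {\em abnormal}, and the others {\em normal}. The non-empty up-sets of $X$ form a Johansson algebra $X^+$, in which $\f=Q_X$. Formulas are therefore evaluated as in intuitionistic Kripke models, with the understanding that all of them are true at $\infty$. We write $\up w$ for the set of upper bounds of $w$. A {\em morphism\/} $g\colon X\to Y$ of $\J$-frames is a function such that $g^{-1}[Q_Y]=Q_X$ and
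\begin{equation}\label{morphism}
g[\up w]=\up g(w)\quad\text{for all $w\in X$.}
\end{equation}
The finite Johansson algebras are dually equivalent to the $\J$-frames, with embeddings corresponding to surjective morphisms. This is the finite case of Esakia duality for Brouwerian algebras \cite[Sec.\,3]{BMR17}, with one element distinguished.

Let $\delta_0=y$ and $\delta_{n+1}=x_{n+1}\vee(x_{n+1}\to\delta_n)$. A $\J$-frame $X$ validates $\delta_n$ iff each chain in $X\smallsetminus\{\infty\}$ has at most $n$ elements. The {\em depth\/} of an extension of $\J$ is the least $n$ for which $\delta_n$ is a theorem, if there is one. The Brouwerian algebras validating $\delta_n$ form a locally finite variety \cite[Sec.\,4]{BMR17}. Treating $\f$ as one more generator, we see that every extension of $\J$ of finite depth has a locally finite variety.

A {\em transitive frame\/} is a set $X$, possibly infinite, with a transitive relation $R$. When $wRw'$, we say that $w$ {\em sees\/} $w'$. Here, $X^+$ is the $\KF$-algebra of all subsets of $X$, with $\lozenge U=R^{-1}[U]$, and we define $\up w=\{w\}\cup R[w]$. A {\em morphism\/} is a function $g$ with $g[R[w]]=R[g(w)]$ for all $w$. Morphisms satisfy (\ref{morphism}), and they preserve the truth and the falsity of variable-free formulas.

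Every $\KF$-algebra $\A$ may be identified with the algebra of clopen subsets of its {\em dual space\/} $\A_*$. This is the Stone space of ultrafilters of $\A$, equipped with a transitive relation for which each set $\up w$ is closed. A homomorphism $u\colon\A\to\B$ is the inverse image map of a continuous morphism $u_*\colon\B_*\to\A_*$, which is surjective iff $u$ is injective; see \cite{CZ97}.

In either setting, $w$ is a {\em root\/} of $X$ if $\up w=X$, and $X$ is {\em rooted\/} if it has a root.

\section{Restricted Amalgamation}\label{amalgamation section}

\begin{defn}
A {\em span\/} in a variety $\mathsf{V}$ consists of algebras $\B,\C\in\mathsf{V}$ with a common subalgebra $\A$. It is {\em essential\/} if some $o\in A\smallsetminus\{\top\}$ belongs to every nontrivial deductive filter of $\B$, and to every nontrivial deductive filter of $\C$. An {\em amalgam\/} of the span consists of an algebra $\D\in\mathsf{V}$ and embeddings of $\B$ and $\C$ into $\D$ that agree on $A$.
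\end{defn}

The connection between these notions and the IPR is due to Maksimova \cite{Mak03a,Mak03b}. We include a proof of the form that we need.

\begin{thm}\label{rap}
Let\/ $\mathsf{V}$ be the variety of a logic\/ $\LL$.
\begin{enumerate}
\item\label{rap 1}
If every essential span of finitely generated algebras in\/ $\mathsf{V}$ has an amalgam, then\/ $\LL$ has the IPR.
\item\label{rap 2}
If\/ $\LL$ has the IPR, then every essential span of finite algebras in\/ $\mathsf{V}$ has an amalgam.
\end{enumerate}
\end{thm}

\begin{proof}
(\ref{rap 1}) We write $\Fm(\bar p)$ for the algebra of formulas in $\bar p$. Suppose that (\ref{ipr}) holds, but that no suitable $\alpha'$ exists. Let $\Theta=\{\theta\in\Fm(\bar p):\alpha\vdash\theta\}$. As $\Theta$ is closed under conjunction, $\Theta,\beta\nvdash\gamma$. Extend $\Theta\cup\{\beta\}$ to a set $T_2\subseteq\Fm(\bar p,\bar r)$ that is maximal with $T_2\nvdash\gamma$, and let $T=T_2\cap\Fm(\bar p)$.

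If $T,\alpha\vdash\gamma$, then $\alpha\vdash\theta\Rightarrow\gamma$ for some $\theta\in T$. In that case $T_2$ contains both $\theta$ and $\theta\Rightarrow\gamma$, which is impossible. We may therefore extend $T\cup\{\alpha\}$ to a set $T_1\subseteq\Fm(\bar p,\bar q)$ that is maximal with $T_1\nvdash\gamma$. If $\theta\in\Fm(\bar p)\smallsetminus T$, then $T_2,\theta\vdash\gamma$, so $(\theta\Rightarrow\gamma)\in T\subseteq T_1$, whence $\theta\notin T_1$. Thus, $T_1\cap\Fm(\bar p)=T$.

It follows that $\Fm(\bar p)/T$ is a common subalgebra of $\Fm(\bar p,\bar q)/T_1$ and $\Fm(\bar p,\bar r)/T_2$. By the maximality of $T_1$ and $T_2$, this span is essential, $o$ being the class of $\gamma$. In an amalgam, the natural valuation sends $\alpha$ and $\beta$ to $\top$, but not $\gamma$. This contradicts (\ref{ipr}).

(\ref{rap 2}) The {\em diagram\/} of a finite algebra has a variable $z_a$ for each element $a$. It is the conjunction of the formulas $z_{F(a_1,\dots,a_n)}\leftrightarrow F(z_{a_1},\dots,z_{a_n})$, where $F$ ranges over the basic operations, including the constants. The valuations that send it to $\top$ are just the homomorphisms defined on the algebra.

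Given an essential span of finite algebras, with $B\cap C=A$, let $\alpha$ and $\beta$ be the diagrams of $\B$ and $\C$, and let $\bar p$ list the variables $z_a$ with $a\in A$. If $\alpha\vdash\alpha'(\bar p)$, then the valuation $z_a\mapsto a$ sends $\alpha'$ to $\top$ in $\B$, hence in $\A$ and in $\C$, so $\alpha',\beta\nvdash z_o$. By the IPR, $\alpha,\beta\nvdash z_o$. There are therefore homomorphisms from $\B$ and $\C$ to some $\D\in\mathsf{V}$ that agree on $A$ and do not send $o$ to $\top$. They are injective, because the span is essential.
\end{proof}

A surjective morphism $g\colon X\to Z$ between rooted frames will be called {\em strict\/} if it sends no non-root of $X$ to a root of $Z$.

\begin{lem}\label{strict}
Let $g\colon X\to Z$ and $h\colon Y\to Z$ be dual to the inclusions in an essential span of finite Johansson algebras, or of arbitrary\/ $\KF$-algebras. Then $X,Y,Z$ are rooted, and $g,h$ are strict.
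\end{lem}

\begin{proof}
We view $o$ as a proper subset of $Z$. As $g$ is onto, some $w\in X$ satisfies $g(w)\notin o$. For any such $w$, the deductive filter $\{U\in B:\up w\subseteq U\}$ omits $g^{-1}[o]$, so it is trivial. Consequently, $\up w=X$ (where, in the modal case, we use the fact that $\up w$ is closed). Thus, $X$ is rooted, and so is its image $Z$. If $g(w')$ is a root of $Z$, then by (\ref{morphism}), $\up w'$ includes a point $w$ with $g(w)\notin o$. As $w$ is a root of $X$, so is $w'$. The same argument applies to $h$.
\end{proof}

To amalgamate such a span, it suffices to find a frame $W$ with $W^+\in\mathsf{V}$ and surjective morphisms $\pi_1\colon W\to X$ and $\pi_2\colon W\to Y$ such that $g\pi_1=h\pi_2$. The inverse image maps of $\pi_1$ and $\pi_2$ are then the required embeddings.

\section{Extensions of Minimal Logic}\label{J section}

Let $\LL_0$ be the extension of $\J$ by the following axioms.
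\begin{align}
&\delta_3\quad\text{and}\quad\f\to\delta_2\tag{A1}\\
&x\vee(x\to(y\vee\f))\vee\neg y\tag{A2}\\
&\neg\neg(\f\to\delta_1)\tag{A3}\\
&(\f\to(y\vee z))\to\bigl(x\vee\neg x\vee(\f\to y)\vee(\f\to z)\bigr)\tag{A4}\\
&\neg(\f\to y)\vee\bigl(\f\to(x\vee(x\to y))\bigr)\tag{A5}
\end{align}
The variety of $\LL_0$ is locally finite, because of the axiom $\delta_3$.

To describe its frames, we start from an antichain $S_k=\{s_1,\dots,s_k\}$ of abnormal points below $\infty$, where $k\geq 0$, and we put $\overline{S}_k=S_k\cup\{\infty\}$.
\begin{itemize}
\item $D_k$ results from adding an abnormal root $d$ to $\overline{S}_k$.
\item $C_k$ results from adding a normal root $c$ to $\overline{S}_k$.
\item $E_k$ results from adding a new normal root $r$ to $C_k$.
\item $G_k$ results from adding to $\overline{S}_k$ two incomparable lower bounds, a normal point $c$ and an abnormal point $d$, and then a normal root $r$.
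\end{itemize}
Figure~\ref{fig} shows $G_2$. The important feature of the next lemma is that $E_k$ is absent for $k\geq 2$.

\begin{figure}[htbp]
\centering
\begin{picture}(80,102)(0,-12)
\thicklines
\put(40,0){\circle*{3}}
\put(20,20){\circle*{3}}
\put(60,20){\circle*{3}}
\put(20,60){\circle*{3}}
\put(60,60){\circle*{3}}
\put(40,80){\circle*{3}}
\put(40,0){\line(-1,1){20}}
\put(40,0){\line(1,1){20}}
\put(20,20){\line(0,1){40}}
\put(60,20){\line(0,1){40}}
\put(20,20){\line(1,1){40}}
\put(60,20){\line(-1,1){40}}
\put(20,60){\line(1,1){20}}
\put(60,60){\line(-1,1){20}}
\put(38,-10){\small $r$}
\put(9,18){\small $c$}
\put(66,18){\small $d$}
\put(5,58){\small $s_1$}
\put(66,58){\small $s_2$}
\put(35,85){\small $\infty$}
\end{picture}
\caption{The frame $G_2$. Its normal points are $r$ and $c$.}\label{fig}
\end{figure}

\begin{lem}\label{list}
Up to isomorphism, the rooted\/ $\J$-frames with more than one point that validate\/ $\LL_0$ are $D_k$, $C_k$ and $G_k$ \textup{(}$k\geq 0$\textup{)}, together with $E_0$ and $E_1$.
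\end{lem}

\begin{proof}
We claim that a $\J$-frame $X$ validates (A1)--(A5) iff it satisfies the following respective conditions, for all $w\in X$.
\begin{enumerate}
\item\label{c1} Chains in $X\smallsetminus\{\infty\}$ have at most three elements, and chains in $Q_X\smallsetminus\{\infty\}$ have at most two.
\item\label{c2} $\up w$ has at most two normal points.
\item\label{c3} If $w$ is maximal among the normal points, then the points strictly between $w$ and $\infty$ form an antichain.
\item\label{c4} If $w$ is strictly below a normal point, then $Q_X\cap\up w$ has a least element.
\item\label{c5} If $t,u,v\in\up w$, where $t$ is normal, $u$ is abnormal and $u<v$, then $t\leqslant v$.
\end{enumerate}

For (A1), this is clear. If (A2) fails at $w$, then $\up w$ includes a normal point $u$ where $x$ is true and $y$ false, and a normal point $v$ where $y$ is true. As $x$ and $y$ are false at $w$, the normal points $w,u,v$ are distinct. Conversely, given distinct normal points $u,v>w$, we may assume that $v\not\leqslant u$, and then $x=\up u$ and $y=\up v$ refute (A2) at $w$.

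Axiom (A3) fails somewhere iff $\f\to\delta_1$ fails at a maximal normal point. The latter can be arranged iff that point lies below a chain $u<v<\infty$ of abnormal points.

In (A4), the formula $x\vee\neg x$ can be refuted at $w$ iff $w$ is strictly below a normal point. Independently, $\f\to(y\vee z)$ can be made true at $w$, with $\f\to y$ and $\f\to z$ false, iff $Q_X\cap\up w$ is a union of two smaller up-sets, i.e., iff it has no least element.

If (A5) fails at $w$, then there is a normal point $t\geqslant w$ with $y$ true throughout $Q_X\cap\up t$, and there are abnormal points $v>u\geqslant w$ with $y$ false at $v$. Then $t\not\leqslant v$. Conversely, if (\ref{c5}) fails, then $x=\up v$ and $y=\up t$ refute (A5) at $w$. This proves the claim.

The frames in the statement clearly satisfy (\ref{c1})--(\ref{c5}). Conversely, let $X\neq\{\infty\}$ be rooted and satisfy these conditions. If $X$ has no normal point, then it is some $D_k$, by (\ref{c1}). If it has just one, then it is some $C_k$, by (\ref{c3}). Otherwise, by (\ref{c2}), its normal points are the root $r$ and a point $c>r$. By (\ref{c3}), the points strictly above $c$ form some $\overline{S}_k$, and by (\ref{c4}), $Q_X$ has a least element $d$. If $d\in\overline{S}_k$, then $k\leq 1$ and $X=E_k$. If not, then $Q_X\smallsetminus\{d\}=\overline{S}_k$, by (\ref{c5}), so $X=G_k$.
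\end{proof}

\begin{thm}\label{main J}
The logic\/ $\LL_0$ has the restricted interpolation property, but not the projective Beth property.
\end{thm}

\begin{proof}
We deal first with the IPR. By local finiteness, Theorem~\ref{rap}(\ref{rap 1}) and Lemma~\ref{strict}, we need only consider strict morphisms $g\colon X\to Z$ and $h\colon Y\to Z$ between the frames listed in Lemma~\ref{list}.

The frames $X,Y,Z$ have the same number of normal points. Indeed, $g$ maps the normal points of $X$ onto those of $Z$, and it cannot identify two of them, as one would be the root. The same goes for $h$. For $j\leq 1$, there is a strict morphism $G_j\to E_j$, which sends $d$ to the least element of $\overline{S}_j$ and fixes the other points. Composing with these morphisms if necessary, we may assume that the pair $(X,Y)$ is
\[
(D_k,D_l)\quad\text{or}\quad(C_k,C_l)\quad\text{or}\quad(G_k,G_l).
\]

In each case, $g[\overline{S}_k]=h[\overline{S}_l]$, and $g$ and $h$ agree on those of the points $r,c,d$ that are present. In the first two cases, this follows at once from strictness. In the third, $g(r)=h(r)$ and $g(c)=h(c)$, as these are the two normal points of $Z$. Then $g[\overline{S}_k]$ and $h[\overline{S}_l]$ both equal $Q_Z\cap\up g(c)$, while $g(d)$ and $h(d)$ both equal the least element of $Q_Z$.

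Let
\[
P=\{(s,s')\in\overline{S}_k\times\overline{S}_l: g(s)=h(s')\}\quad\text{and}\quad m=|P|-1.
\]
We identify $P$ with $\overline{S}_m$, letting $(\infty,\infty)$ be the top and regarding all the other pairs as mutually incomparable. Let $W$ be $D_m$, $C_m$ or $G_m$, according to the case. Define $\pi_1\colon W\to X$ and $\pi_2\colon W\to Y$ so that they act on $P$ as the projections and preserve the points named $r,c,d$. Because $g[\overline{S}_k]=h[\overline{S}_l]$, we have $\pi_1[P]=\overline{S}_k$ and $\pi_2[P]=\overline{S}_l$. Hence, $\pi_1$ and $\pi_2$ satisfy (\ref{morphism}) at the named points, and they obviously do so on $P$. They are therefore surjective morphisms, and $g\pi_1=h\pi_2$. As $W$ validates $\LL_0$, the IPR follows.

To refute the PBP, let $\alpha(y,z,x)$ be the conjunction of
\begin{gather*}
(y\to z)\to z,\qquad(z\to y)\to y,\qquad(y\vee z)\to\f,\\
x\leftrightarrow\bigl(\f\vee(\f\to(y\vee z))\bigr).
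\end{gather*}
Consider a valuation that makes $\alpha$ true throughout a $\J$-frame for $\LL_0$. We shall show that
\begin{equation}\label{meaning}
\text{$x$ is false at $w$ iff $w$ is strictly below a normal point.}
\end{equation}

Call a point {\em undecided\/} if $y$ and $z$ are both false there. By the first two conjuncts of $\alpha$, an undecided point lies below a point $u$ where $y$ is true and $z$ false, and below a point $v$ where $z$ is true and $y$ false. Such points $u,v$ are incomparable, and all of their common lower bounds are undecided. By the third conjunct, every normal point is undecided. By the fourth, $x$ is false at $w$ iff $w$ is normal and lies below an undecided abnormal point.

Suppose that $w$ is strictly below a normal point. Then $\up w$ is $E_0$, $E_1$ or some $G_k$, with $w=r$. Since $c$ is undecided, there are points $u,v>c$ as above. This excludes $E_0$ and $E_1$. In $G_k$, we have $d<u,v$, so $d$ is undecided, whence $x$ is false at $w$. Conversely, if $x$ is false at $w$, then $w$ is normal, and some abnormal point of $\up w$ has two incomparable upper bounds. In Lemma~\ref{list}, only the frames $G_k$ allow this, so $w$ is strictly below a normal point. This proves (\ref{meaning}).

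By (\ref{meaning}), the value of $x$ does not depend on the valuation. As the variety of $\LL_0$ is locally finite, we infer that
\[
\alpha(y,z,x),\ \alpha(y',z',x')\,\vdash\,x\leftrightarrow x'.
\]
This is (\ref{implicit}), with $\bar p$ empty and $\bar q=y,z$. Now $\alpha$ is true throughout $G_2$ when
\[
y=\up s_1,\qquad z=\up s_2,\qquad x=G_2\smallsetminus\{r\}.
\]
But every variable-free formula takes its value in the subalgebra $\{\f,\top\}$ of $G_2^+$, which omits $G_2\smallsetminus\{r\}$. Therefore, (\ref{explicit}) holds for no $\beta$.
\end{proof}

Nothing hinges on the emptiness of $\bar p$ here, as dummy variables can be added and evaluated as $\top$.

The logic $\LL_0$ has depth $3$, and that cannot be improved:

\begin{thm}\label{depth two}
If an extension\/ $\LL$ of\/ $\J$ has depth at most\/ $2$ and has the IPR, then it has the PBP.
\end{thm}

\begin{proof}
Assume (\ref{implicit}). Let $\B$ be the algebra presented, in the variety of $\LL$, by the generators $\bar p,\bar q,x$ and the relation $\alpha=\top$. Let $\A$ be the subalgebra generated by $\bar p$. These algebras are finite, so the inclusion is dual to a surjective morphism $g\colon X\to Z$ of $\J$-frames. Let $U\subseteq X$ be the up-set representing $x$. It suffices to show that $U$ is a union of fibres of $g$, for then $U=g^{-1}[g[U]]\in A$, which yields (\ref{explicit}).

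Say that $w,w'\in X$ are {\em linked\/} if they are the images of one point under morphisms $\pi_1,\pi_2\colon W\to X$, where $W$ validates $\LL$ and $g\pi_1=g\pi_2$. For such morphisms, (\ref{implicit}) gives $\pi_1^{-1}[U]=\pi_2^{-1}[U]$, so $U$ does not separate linked points.

Suppose $w$ is not maximal in the fibre $g^{-1}[\{z\}]$, and choose a maximal element $w'>w$ of this fibre. As $\delta_2$ is valid, $\up w'=\{w',\infty\}$. By the maximality of $w'$, the map $g$ restricts to an isomorphism $\up w'\to\up z$. Then $w$ and $w'$ are linked, via the inclusion of $\up w$ in $X$ and the composite $\up w\to\up z\to\up w'$.

Now let $w,w'$ be distinct maximal elements of the fibre, so $z\neq\infty$. The restrictions $\up w\to\up z$ and $\up w'\to\up z$ of $g$ are dual to an essential span, with $o=(\up z)\smallsetminus\{z\}$. By Theorem~\ref{rap}(\ref{rap 2}), this span has an amalgam, which can be chosen finite. We obtain surjective morphisms $\pi_1\colon W\to\up w$ and $\pi_2\colon W\to\up w'$ with $g\pi_1=g\pi_2$. If $\pi_1(t)=w$, then $g\pi_2(t)=z$, so $\pi_2(t)=w'$. Thus, $w$ and $w'$ are linked, and $U$ splits no fibre.
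\end{proof}

\section{A Tabular Modal Logic}\label{tabular section}

Over $\KF$, the formula $\lozenge\square\bot$ can play the role of normality, and one finite frame is then enough. Let $T$ be the transitive frame on $\{r,c,d,s_1,s_2,e\}$ in which
\begin{gather*}
R[r]=T,\qquad R[c]=\{c,s_1,s_2,e\},\qquad R[d]=\{d,s_1,s_2\},\\
R[s_1]=\{s_1\},\qquad R[s_2]=\{s_2\},\qquad R[e]=\emptyset.
\end{gather*}

\begin{thm}\label{main tabular}
The logic of\/ $T$ has the restricted interpolation property, but not the projective Beth property.
\end{thm}

\begin{proof}
The variety $\mathsf{V}$ generated by $T^+$ is locally finite. By J\'onsson's Theorem \cite{Jon67}, its subdirectly irreducible members are finite, and its finite rooted frames are the images, under morphisms, of the frames
\begin{equation}\label{four}
T,\qquad\up c,\qquad\up d,\qquad\{e\}.
\end{equation}
(The frames $\{s_i\}$ are images of $\up d$.)

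The sets $\{r,c\}$, $\{d,s_1,s_2\}$ and $\{e\}$ are defined by variable-free formulas, so a morphism can identify points only within these sets. If it identifies $r$ with $c$, then it identifies $d$ with some $s_i$. If it identifies $d$ with some $s_i$, then it identifies $s_1$ with $s_2$. For each frame $W$ in (\ref{four}), it follows that
\begin{enumerate}
\item\label{t1} the kernels of the morphisms with domain $W$ form a chain;
\item\label{t2} every non-injective morphism with domain $W$ identifies $s_1$ with $s_2$, and its image has no automorphism other than the identity.
\end{enumerate}
Also, the image of $T$ in which $r$ and $c$ are identified is an image of $\up c$.

Let $g\colon X\to Z$ and $h\colon Y\to Z$ be strict morphisms between finite rooted frames of $\mathsf{V}$. At most two points of $X$ satisfy $\lozenge\square\bot$, and when there are two, just one of them is a root. By strictness, $X$ and $Z$ have equally many such points, and likewise $Y$ and $Z$. Moreover, $\square\bot$ is satisfied in all three frames or in none. Consequently, $X$ and $Y$ are images of the same frame $W$ from (\ref{four}), say under $\pi_1$ and $\pi_2$.

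The kernels of $g\pi_1$ and $h\pi_2$ both have $|Z|$ classes, so they coincide, by (\ref{t1}). Hence $g\pi_1$ and $h\pi_2$ differ by an automorphism of $Z$. If they are not injective, then they are equal, by (\ref{t2}). If they are injective, then $g$ and $h$ are isomorphisms. In both cases we have an amalgam, so the IPR holds, by Theorem~\ref{rap}(\ref{rap 1}) and Lemma~\ref{strict}.

Now let $\pi_1,\pi_2\colon X\to T$ be any two morphisms, where $X$ is a finite frame of $\mathsf{V}$, and suppose that $\pi_1(w)=r$. Then $\up w$ is a rooted frame of $\mathsf{V}$ that maps onto $T$, so $\up w\cong T$. We have $\pi_2(w)\in\{r,c\}$. If $\pi_2(w)=c$, then $T$ maps onto $\up c$. That is impossible, because by (\ref{t2}), a proper image of $T$ has just one point $s$ with $R[s]=\{s\}$. Therefore, $\pi_1^{-1}[\{r\}]=\pi_2^{-1}[\{r\}]$.

By subdirect decomposition, any two homomorphisms from $T^+$ to a member of $\mathsf{V}$ agree at $\{r\}$. In other words, (\ref{implicit}) holds when $\alpha$ is the diagram of $T^+$, $x$ is the variable for $\{r\}$, and $\bar p$ is empty. On the other hand, the partition $\{\{r,c\},\{d,s_1,s_2\},\{e\}\}$ is the kernel of a morphism, so no variable-free formula defines $\{r\}$ in $T$. Thus, (\ref{explicit}) fails.
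\end{proof}

\section{The Infinite Beth Property}\label{ladder section}

In the preceding examples, the auxiliary variables are not themselves implicitly defined. To refute the infinite Beth property, we must arrange that every new variable is determined by the presence of others. Like the counter-example in \cite[Sec.\,6]{BMR17}, ours is built on an infinite tower of two-element layers. Here, however, each layer is a chain, and the layers are kept apart by variable-free formulas. The use of such formulas to name points of a transitive frame is a standard device; see \cite{CZ97}.

Let $\Lambda$ be the reflexive transitive frame on $\{b_n,c_n:n\in\omega\}$ in which
\begin{align*}
R[b_n]&=\{b_m,c_m:m\geq n\},\\
R[c_n]&=\{c_m:m\geq n\}\cup\{b_m:m\geq n+2\}.
\end{align*}
We say that $b_n$ and $c_n$ have {\em level\/} $n$. Observe that $b_n$ sees $c_n$, and that
\begin{equation}\label{difference}
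R[b_n]\smallsetminus R[c_n]=\{b_n,b_{n+1}\}.
\end{equation}
For $j\leq\omega$, let $\Lambda_j$ be the subframe obtained by deleting all $b_m$ with $m\geq j$. If $i\leq j$, the {\em collapse\/} $\Lambda_j\to\Lambda_i$ sends $b_m$ to $c_m$ whenever $i\leq m<j$, and it fixes all other points. From the displayed formulas for $R$, we see that it is a surjective morphism.

For $N\in\omega$, a superscript $N$ will indicate restriction to the points of level at most $N$. By (\ref{difference}), if a level-preserving morphism on $\Lambda^N$ identifies $b_n$ with $c_n$, where $n<N$, then it identifies $b_{n+1}$ with $c_{n+1}$. Therefore,
\begin{equation}\label{images}
\text{the level-preserving images of $\Lambda^N$ are just the frames $\Lambda_j^N$.}
\end{equation}

A {\em ladder\/} is a frame of the form $\up w$, where $w\in\Lambda_j$ and $j\leq\omega$. If $w$ has level $n$, this is the subframe
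\[
\Lambda(n,I)=\{c_m:m\geq n\}\cup\{b_m:m\in I\}
\]
of $\Lambda$, where one of the following holds:
\begin{enumerate}
\item[(a)] $w=b_n$, and $I$ is a non-empty initial segment of $\{n,n+1,\dots\}$;
\item[(b)] $w=c_n$, and $I$ is a possibly empty initial segment of $\{n+2,n+3,\dots\}$.
\end{enumerate}

We now attach levels to the points of arbitrary transitive frames. For $m\in\omega$, let
\[
\varepsilon_m=\lozenge^m\top\wedge\square^{m+1}\bot\qquad\text{and}\qquad
\lambda_m=\lozenge\varepsilon_m\wedge\neg\lozenge\varepsilon_{m+1}\wedge\neg\varepsilon_{m+1}.
\]
Fix an infinite set $H=\{m_0<m_1<\cdots\}\subseteq\omega$, and define
\[
\theta_n=\lozenge\lambda_{m_0}\vee\dots\vee\lozenge\lambda_{m_n},\qquad
\tau_0=\theta_0,\qquad\tau_{n+1}=\theta_{n+1}\wedge\neg\theta_n.
\]
A point of a transitive frame $X$ has {\em level\/} $n$ if it satisfies $\tau_n$, and it has {\em infinite level\/} if there is no such $n$. Morphisms preserve levels. By transitivity, if $w$ sees $w'$, then the level of $w$ is at most that of $w'$. We write $X^{\mathrm{fin}}$ for the subframe of points of finite level, which retain the levels that they have in $X$.

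We call $X$ {\em admissible\/} if, for each $w\in X^{\mathrm{fin}}$, there is a level-preserving isomorphism from $(\up w)^{\mathrm{fin}}$ onto a ladder.

\begin{lem}\label{variety}
There is a variety\/ $\mathsf{V}_H$ of\/ $\KF$-algebras such that
\begin{enumerate}
\item\label{v1} $X^+\in\mathsf{V}_H$ for every admissible frame $X$, and
\item\label{v2} the dual space of every member of\/ $\mathsf{V}_H$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
In a $\KF$-algebra $\A$, we have $\lozenge\theta_N\leqslant\theta_N$. The interval $[\bot,\theta_N]$ is therefore a $\KF$-algebra, with relative complementation and the restriction of $\lozenge$. Let $\A^N$ be its expansion by the constants $\tau_0,\dots,\tau_N$. The construction $\A\mapsto\A^N$ preserves embeddings, surjective homomorphisms and direct products. Let $\M_N$ be $(\Lambda^N)^+$, with $\tau_n$ interpreted as $\{b_n,c_n\}$. Then the class
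\[
\mathsf{V}_H=\{\A:\text{for all $N$, $\A^N$ lies in the variety generated by $\M_N$}\}
\]
is a variety.

Suppose that $\A=X^+$, or that $X=\A_*$. For $w\in X^N$, intersection with $(\up w)^N$ is a homomorphism from $\A^N$ onto an algebra $\A^N_w$ of subsets of $(\up w)^N$. These homomorphisms jointly separate the elements of $\A^N$.

(\ref{v1}) If $X$ is admissible and $\A=X^+$, then by (\ref{images}), each $\A_w^N$ is a homomorphic image of a subalgebra of $\M_N$. Hence $\A\in\mathsf{V}_H$.

(\ref{v2}) Let $X=\A_*$, where $\A\in\mathsf{V}_H$, and let $w$ have level $n\leq N$. Two nontrivial deductive filters of $\A^N_w$ have a nontrivial intersection. Indeed, if they contain proper subsets $U$ and $U'$ of $(\up w)^N$, respectively, then both contain $(U\cap\square U)\cup(U'\cap\square U')$, and this set omits $w$. So, $\A^N_w$ is finitely subdirectly irreducible. By J\'onsson's Theorem, which applies to such algebras \cite{Jon67}, it is a homomorphic image of a subalgebra of $\M_N$. In particular, it is finite. As it separates the points of $(\up w)^N$, it consists of all subsets of this frame. By duality and (\ref{images}), therefore, $(\up w)^N$ is the restriction of a ladder to the levels up to $N$.

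This holds for all $N\geq n$. Thus, each level $m\geq n$ of $\up w$ is a chain with one or two points. Name the upper one $c_m$, and the lower one (if there are two) $b_m$. This identifies $(\up w)^{\mathrm{fin}}$ with a subframe $\Lambda(n,I)$ of $\Lambda$. If $n\in I$, then every set $I\cap\{0,\dots,N\}$ with $N\geq n$ is as in (a), and otherwise every such set is as in (b). The same is then true of $I$ itself.
\end{proof}

\begin{lem}\label{ladder rap}
Every essential span in\/ $\mathsf{V}_H$ has an amalgam.
\end{lem}

\begin{proof}
By Lemmas~\ref{strict} and \ref{variety}(\ref{v2}), the span is dual to strict morphisms $g\colon X\to Z$ and $h\colon Y\to Z$ between admissible rooted frames. Let
\[
W_\infty=\{(w,w')\in X\times Y:\text{$g(w)=h(w')$, and this point has infinite level}\}.
\]
The roots of $X,Y,Z$ all have the same level. If it is infinite, then $X^{\mathrm{fin}}$ and $Y^{\mathrm{fin}}$ are empty, and we let $\pi$ be the empty map.

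Otherwise, let this level be $n$, and write
\[
X^{\mathrm{fin}}=\Lambda(n,I),\qquad Y^{\mathrm{fin}}=\Lambda(n,I'),\qquad Z^{\mathrm{fin}}=\Lambda(n,K).
\]
The map $g$ preserves $R$, and it sends each level onto the corresponding level. So, $K\subseteq I$, and $g$ sends $b_m$ to $c_m$ for $m\in I\smallsetminus K$, while it fixes the other points of $\Lambda(n,I)$. Because $g$ is strict, $n\in I$ iff $n\in K$. The same remarks apply to $h$ and $I'$.

It follows that $I$ and $I'$ are both as in (a), or both as in (b). They are therefore comparable, and we may assume that $I'\subseteq I$. A collapse then restricts to a surjective morphism $\pi\colon X^{\mathrm{fin}}\to Y^{\mathrm{fin}}$, and $h\pi$ agrees with $g$ on $X^{\mathrm{fin}}$.

In either case, let
\[
W=\{(w,\pi(w)):w\in X^{\mathrm{fin}}\}\cup W_\infty,
\]
with $R$ defined co-ordinatewise. The projections $\pi_1\colon W\to X$ and $\pi_2\colon W\to Y$ preserve $R$ and satisfy $g\pi_1=h\pi_2$. They are onto, because $g$, $h$ and $\pi$ are.

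To see that $\pi_1$ is a morphism, let $(w,w')\in W$ and $wRt$. If $t$ has finite level, then so has $w$, and $(w,w')$ sees $(t,\pi(t))$. If $t$ has infinite level, then since $h(w')=g(w)$ sees $g(t)$, there is a point $t'\in R[w']$ with $h(t')=g(t)$, and $(w,w')$ sees $(t,t')\in W_\infty$. For $\pi_2$, let $w'Rt'$. When $t'$ has infinite level, we argue symmetrically. When it has finite level, we have $w'=\pi(w)$, so $t'=\pi(t)$ for some $t\in X^{\mathrm{fin}}$ seen by $w$, as $\pi$ is a morphism.

Since $\pi_1$ is a morphism, it preserves levels, and so it restricts to a level-preserving isomorphism $W^{\mathrm{fin}}\to X^{\mathrm{fin}}$. Thus, $W$ is admissible, and $W^+\in\mathsf{V}_H$, by Lemma~\ref{variety}(\ref{v1}).
\end{proof}

\begin{lem}\label{ladder es}
The variety\/ $\mathsf{V}_H$ has a non-surjective epimorphism.
\end{lem}

\begin{proof}
Extend $\Lambda$ to a frame $F$ by adding points $t$, $e_m$ ($m\in\omega$) and $k_m$ ($m\in H$), where
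\[
R[t]=\{t\},\qquad R[e_m]=\{e_l:l<m\},\qquad R[k_m]=\{t,e_0,\dots,e_m\}.
\]
Of the new points, $b_n$ and $c_n$ are to see $t$, every $e_m$, and the points $k_{m_l}$ with $l\geq n$. Then $F$ is transitive, and (\ref{difference}) remains true in it.

The formula $\varepsilon_m$ holds just at $e_m$, as every point outside $\{e_l:l\in\omega\}$ sees the reflexive point $t$. For $m\in H$, it follows that $\lambda_m$ holds just at $k_m$. So, $\tau_n$ defines $\{b_n,c_n\}$, and $F^{\mathrm{fin}}=\Lambda$. In particular, $F$ is admissible, and $F^+\in\mathsf{V}_H$.

Say that a set $U\subseteq F$ {\em splits\/} $n$ if it includes exactly one of $b_n,c_n$. Let $A$ consist of the sets that split no $n$, and $B$ of the sets that split only finitely many. Both are Boolean subalgebras of $F^+$. By (\ref{difference}), if $\lozenge U$ splits $n$, then $U$ includes $b_n$ or $b_{n+1}$ and is disjoint from $R[c_n]$. This cannot happen when $U\in A$. For arbitrary $U$, it prevents $\lozenge U$ from splitting any $n'\geq n+2$. Hence $A$ and $B$ are the universes of subalgebras $\A$ and $\B$ of $F^+$. Clearly, $A\subsetneq B$, and $\B$ is generated by $A$ together with the singletons $\{b_n\}$.

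To prove that the inclusion $\A\to\B$ is an epimorphism, it suffices to show that any two homomorphisms $u,v\colon\B\to\D$, with $\D\in\mathsf{V}_H$, agree at each $\{b_n\}$. The points of level $n$ in $\B_*$ are the principal ultrafilters at $b_n$ and $c_n$, so we may identify $(\B_*)^{\mathrm{fin}}$ with $\Lambda$. If $u(\{b_n\})\neq v(\{b_n\})$, then by symmetry, we may assume that some $w\in\D_*$ satisfies
\[
u_*(w)=b_n\qquad\text{and}\qquad v_*(w)=c_n.
\]

As $u_*$ maps $\up w$ onto $\up b_n$, the ladder $(\up w)^{\mathrm{fin}}$ has two points of level $n+1$. The lower one, $w'$ say, sees every point of level $n+2$ in $\up w$. Now $v_*(w')$ has level $n+1$ and is seen by $c_n$, so $v_*(w')=c_{n+1}$. On the other hand, $c_n$ sees $b_{n+2}$, so $v_*(w'')=b_{n+2}$ for some $w''\in\up w$. This point has level $n+2$, so $w'$ sees $w''$. Then $c_{n+1}$ sees $b_{n+2}$, contradicting (\ref{difference}).
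\end{proof}

\begin{thm}\label{main ladder}
There are\/ $2^{\aleph_0}$ normal extensions of\/ $\KF$ that have the restricted interpolation property, but lack the infinite Beth property \textup{(}and hence the projective Beth property\/\textup{)}.
\end{thm}

\begin{proof}
The logic of $\mathsf{V}_H$ has the IPR, by Lemma~\ref{ladder rap} and Theorem~\ref{rap}(\ref{rap 1}). It lacks the two Beth properties, by Lemma~\ref{ladder es} and the characterizations recalled in Section~\ref{introduction}.

It remains to show that distinct infinite sets $H,H'\subseteq\omega$ give distinct varieties. We may assume that there exists $m\in H'\smallsetminus H$. Let $X$ be the finite frame on $\{t,e_0,\dots,e_m,k_m\}$, related as in the proof of Lemma~\ref{ladder es}, with an additional irreflexive root $w$ that sees all of these points. In $X$, the formula $\lambda_m$ holds at $k_m$, and no $\lambda_l$ with $l\neq m$ is satisfied. With respect to $H$, every point of $X$ has infinite level, so $X^+\in\mathsf{V}_H$. With respect to $H'$, the irreflexive point $w$ has finite level, so $X$ is not admissible. As $X$ is the dual space of $X^+$, Lemma~\ref{variety}(\ref{v2}) shows that $X^+\notin\mathsf{V}_{H'}$.
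\end{proof}

Every normal extension of $\KF$ has the finite Beth property \cite{Mak92}, so we obtain:

\begin{cor}
Restricted interpolation and the finite Beth property do not jointly entail the infinite Beth property.
\end{cor}

\end{document}
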